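\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\tw}{\mathsf{tw}}
\DeclareMathOperator{\pw}{\mathsf{pw}}
\DeclareMathOperator{\SSE}{\mathsf{SSE}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Inapproximability of Treewidth and Pathwidth,\\ Directly from Small Set Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Austrin, Pitassi, and Wu showed that the Small Set Expansion
  Conjecture rules out every constant approximation ratio for treewidth
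  and pathwidth.  Their proof rests on a strong form of the conjecture,
  which is derived using the invariance principle and Gaussian
  isoperimetry.  We give a short, elementary proof from the original
  conjecture.  It consists of one reduction, analyzed by an induction on
  coordinates.
\end{abstract}

\section{Introduction}

The Small Set Expansion (SSE) Conjecture of Raghavendra and Steurer
\cite{RS10} concerns sets that occupy a tiny fraction of a graph.  Many
of its applications concern balanced cuts instead.  The usual bridge
between the two scales is a theorem of Raghavendra, Steurer, and
Tulsiani \cite{RST12}, which determines the expansion of sets of all
sizes in the hard instances.  That theorem composes a reduction to Unique
Games with a long code test.  Its analysis decodes influential
coordinates and appeals to the noise stability bounds of \cite{MOO10},
which in turn need hypercontractivity, the invariance principle, and
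Borell's theorem \cite{Bor85}.

In this paper we show that none of this is needed for treewidth and
pathwidth.  We start from the SSE problem as originally defined, and use
only two textbook facts: graphs of small treewidth have small balanced
separators, and a binomial variable of large variance takes no single
value with large probability.

\subsection{Width Parameters of Graphs}

The treewidth $\tw(H)$ and the pathwidth $\pw(H)$ are the smallest bag
sizes, minus one, with which a graph $H$ can be laid out along a tree or
along a path.  Many NP-hard problems become tractable once such a layout
with small bags is given, so one would like to find good layouts
efficiently.  The best known polynomial time approximation ratio for
treewidth is $O(\sqrt{\log \tw(H)})$ \cite{FHL08}.  Our goal is the
following lower bound, the main theorem of \cite{APW11} (see also
\cite{WAPL14}).

\begin{theorem}[Austrin, Pitassi, and Wu]\label{thm:main}
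  Let $\alpha>1$.  For some constant $c>0$, it is SSE-hard to tell
  $N$-vertex graphs $H$ with $\pw(H)\le cN$ from those with
  $\tw(H)\ge\alpha cN$.  Hence approximating either parameter within any
  constant factor is SSE-hard.
\end{theorem}

We prove it in a slightly stronger form, in which the lower bound on the
treewidth does not deteriorate as the gap grows.

\begin{theorem}\label{thm:gap}
  For every integer $k\ge 500$ and every $\delta>0$, there is a
  deterministic polynomial time reduction from $\SSE(k^{-18},\delta)$ to
  the problem of distinguishing, for an $N$-vertex graph $H$, between:
  \begin{description}
  \item[Yes] $\pw(H)\le 14N/k$.
  \item[No] $\tw(H)\ge N/30$.
  \end{description}
\end{theorem}

Theorem~\ref{thm:main} follows by taking $k=\lceil 500\alpha\rceil$ and
$c=1/(30\alpha)$, and recalling that $\tw(H)\le\pw(H)$.

\subsection{Previous Work}

The proof in \cite{APW11} begins with the instances of \cite{RST12}, whose
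gap is $\epsilon$ versus $\sqrt\epsilon$ for edge cuts, and converts edge
cuts to vertex cuts.  The conversion is short, and nearly all of the
difficulty lies in \cite{RST12}.  Our argument replaces both steps.

Closest to our reduction is Manurangsi's reduction from SSE to hypergraph
bisection \cite{Man17}.  It combines the technique of \cite{RST12} with
the subcube test of Bansal and Khot \cite{BK09}, and its soundness rests on
the ``It Ain't Over Till It's Over'' theorem of \cite{MOO10}.  The
SSE-hardness of vertex expansion \cite{LRV13} also goes through an
invariance principle.

Assuming only $\mathrm{P}\ne\mathrm{NP}$, Bonnet ruled out first an
approximation scheme for treewidth \cite{Bon26a}, and very recently every
constant ratio for treewidth, pathwidth, and several other parameters
\cite{Bon26b}.  The latter result needs a weaker assumption than
Theorem~\ref{thm:main}, but it builds on the internals of a long
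manuscript of OpenAI on the NP-hardness of Uniform Sparsest Cut
\cite{Ope26}.  We do not use these results or reprove them.

Several of our ingredients are borrowed.  Noisy tuples of order
$1/\delta$ vertices, taken up to permutation, come from
\cite{RS10,RST12}, and a version of Claim~\ref{claim:larger} appears in
\cite{RST12}.  Subcubes serve as hyperedges in \cite{BK09,Man17}, and
\cite{Man17} also forms a graph recording which hyperedges intersect.  The
treewidth of such line graphs is studied, for ordinary graphs, in
\cite{HW18}.  Our induction follows the pattern of the isoperimetric
inequalities of Talagrand \cite{Tal93} and Bobkov \cite{Bob97}.  The idea
that choosing coordinates greedily biases a function in proportion to its
variance is familiar from $p$-tampering attacks \cite{ACMPS14,MDM18}.
To our knowledge, what is new is Lemma~\ref{lem:expansion}, where small
set expansion enters such an induction directly, together with the use of
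a plain count in place of long code labels.

\subsection{Organization}

Section~\ref{sec:defs} contains the definitions, and
Section~\ref{sec:overview} explains the idea of the reduction.  In
Section~\ref{sec:hardness} we prove Theorem~\ref{thm:gap} apart from one
lemma, which is proved in Section~\ref{sec:expansion}.
Section~\ref{sec:conclusion} lists some open problems.

\section{Definitions and Preliminaries}\label{sec:defs}

\subsection{Treewidth and Pathwidth}

\begin{defn}[Treewidth, Pathwidth]
  A \emph{tree decomposition} of a graph $H$ is a tree whose elements are
  labelled by sets of vertices of $H$, called \emph{bags}.  The bags
  containing any given vertex must form a nonempty subtree, and every
  edge must lie inside some bag.  The \emph{width} is the largest bag size
  minus one.  We write $\tw(H)$ for the least width of a tree
  decomposition, and $\pw(H)$ for the least width when the tree is a path.
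\end{defn}

\begin{fact}[\cite{RS86}; see also {\cite[Section 7.6]{CFK15}}]\label{fact:sep}
  The vertices of any $N$-vertex graph $H$ can be partitioned into sets
  $A,B,C$ such that $|B|\le|A|\le 2N/3$, $|C|\le\tw(H)+1$, and no edge
  joins $A$ to $B$.
\end{fact}

\subsection{Small Set Expansion Conjecture}

Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices, with parallel edges
allowed.  A \emph{random edge} $(u,v)$ consists of a uniform vertex $u$
and the other end $v$ of a uniform edge at $u$.  Note that $(v,u)$ has the
same distribution as $(u,v)$.  The expansion of $S\subseteq V$ is
\[
  \Phi(S)=\frac{|E(S,V\setminus S)|}{d|S|}=\Pr[v\notin S\mid u\in S].
\]
We write $\mu$ for the uniform probability measure on $V$ and on each
power $V^j$.

\begin{defn}[$\SSE(\eta,\delta)$]
  The input is a regular graph $G$, and the task is to decide which of the
  following holds:
  \begin{description}
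  \item[Yes] Some $S\subseteq V$ of size $\delta n$ has $\Phi(S)\le\eta$.
  \item[No] All $S\subseteq V$ of size $\delta n$ have $\Phi(S)\ge1-\eta$.
  \end{description}
\end{defn}

\begin{conj}[SSE Conjecture \cite{RS10}]
  Each $\eta>0$ has a $\delta>0$ for which $\SSE(\eta,\delta)$ is NP-hard.
\end{conj}

As in \cite{RST12,APW11}, a problem is \emph{SSE-hard} if, for one fixed
$\eta>0$ and all $\delta>0$, there is a polynomial time reduction to it
from $\SSE(\eta,\delta)$.

\begin{remark}\label{rem:wlog}
  For $\eta\le1/2$ we may assume that $\delta n$ is an integer, that
  $\delta n\ge2$, and that $\delta\le2/3$.  If the first condition fails,
  $G$ is not a \textbf{Yes} instance.  If the second fails, $n$ is a
  constant.  If the third fails, every $S$ of size $\delta n$ has
  $\Phi(S)\le(1-\delta)/\delta<1/2$, so $G$ is not a \textbf{No} instance.
  In each case a reduction can find the answer and output a fixed graph.
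\end{remark}

We also need the standard bound on binomial probabilities.\footnote{For
  $|\theta|\le\pi$ we have $|1-\delta+\delta e^{i\theta}|^2
  =1-4\delta(1-\delta)\sin^2(\theta/2)\le
  e^{-4\delta(1-\delta)\theta^2/\pi^2}$.  By Fourier inversion, each value
  has probability at most $\frac1{2\pi}\int_{\mathbb R}
  e^{-2R\delta(1-\delta)\theta^2/\pi^2}\,d\theta
  =\sqrt{\pi/(8R\delta(1-\delta))}$.}

\begin{fact}\label{fact:binomial}
  The number of successes in $R$ independent trials, each with success
  probability $\delta$, takes any given value with probability at most
  $1/\sqrt{R\delta(1-\delta)}$.
\end{fact}

\section{Overview of the Reduction}\label{sec:overview}

Take $R\approx k^2/\delta$ random edges of $G$.  Choosing one end of each
edge in all possible ways gives a \emph{box} of tuples in $V^R$.  The
boxes are the nodes of $H$, and two boxes are adjacent if they share a
tuple up to a permutation of its coordinates.

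In the \textbf{Yes} case, count how many coordinates of a tuple lie in the
nonexpanding set $S$.  This count is invariant under permutations, is
constant on almost every box, and is spread over about $k$ values.  So
after deleting a few nodes, $H$ falls into small pieces.

In the \textbf{No} case we know nothing about large sets; $G$ might even
be disconnected.  We therefore replace a small fraction of the edges in a
box by pairs of independent vertices.  We then show that a random box
meets a balanced, permutation-invariant set $F\subseteq V^R$ with
probability noticeably larger than $\mu(F)$.  To do so we choose the
coordinates one at a time, always taking the end that makes membership in
$F$ more likely.  Each choice gains an amount comparable to the variance
contributed by that coordinate.  The independent pairs account for the
small fluctuations of the conditional probability.  By symmetry, the large
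fluctuations are confined to a small set of vertices, and the edges of $G$
account for those because they almost never stay inside a small set.  The
symmetry argument weakens when few coordinates remain, so in those
positions we use independent pairs only.

\section{Hardness For Treewidth and Pathwidth}\label{sec:hardness}

\subsection{The Reduction}

Fix $k\ge500$ and $\delta$, and set
\[
  R=\lceil k^2/\delta\rceil,\qquad \epsilon=k^{-3},\qquad \eta=k^{-18},
\]
so that $k^2\le\delta R\le2k^2$.  Let $G=(V,E)$ be an instance of
$\SSE(\eta,\delta)$ as in Remark~\ref{rem:wlog}.  An \emph{independent
  pair} consists of two independent uniform vertices of $G$.  For
$j\in[R]$, define a distribution $P_j$ on $V\times V$ as follows.
\begin{itemize}
\item If $j\le\epsilon R$, take an independent pair.
\item If $j>\epsilon R$, take an independent pair with probability
  $\epsilon$, and a random edge otherwise.
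\end{itemize}
Both marginals of $P_j$ are uniform.  A \emph{random box} is the set
\[
  \{u_1,v_1\}\times\cdots\times\{u_R,v_R\}\subseteq V^R,
  \qquad\text{where $(u_j,v_j)\sim P_j$ independently.}
\]

Each $P_j$ can be sampled from a uniform seed in
$V\times[d]\times V\times[k^3]$, consisting of $u_j$, an edge at $u_j$, an
independent vertex, and the coin.  The graph $H$ has one \emph{node} for
each sequence of $R$ seeds.  Thus every node has a box, and the box of a
uniform node is a random box.  Two distinct nodes are adjacent if some
tuple in the box of one is a permutation of some tuple in the box of the
other.  There are $N=(n^2dk^3)^R$ nodes and $R$ is a constant, so $H$ can
be built in polynomial time.

\subsection{Completeness and Soundness}

\begin{lemma}\label{lem:completeness}
  If $G$ is a \textbf{Yes} instance, then $\pw(H)\le14N/k$.
\end{lemma}

\begin{proof}
  Let $\mu(S)=\delta$ and $\Phi(S)\le\eta$.  Call a pair \emph{split} if
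  exactly one of its entries is in $S$, and let $X$ be the set of nodes
  having a split pair.  A random edge is split with probability at most
  $2\delta\eta\le2\delta\epsilon$, and an independent pair with
  probability at most $2\delta$.  A union bound over the positions gives
  \[
    |X|/N\le\epsilon R\cdot2\delta+R\,(2\delta\epsilon+\epsilon\cdot2\delta)
    =6\epsilon\delta R\le12/k .
  \]
  For a node outside $X$, all tuples in its box have the same number of
  coordinates in $S$.  Let $W_t$ be the set of nodes outside $X$ for which
  this number is $t$.  Permuting a tuple preserves the number, so there
  are no edges between different sets $W_t$.  Hence the bags
  $X\cup W_0,\dots,X\cup W_R$ form a path decomposition.  Finally,
  $(u_1,\dots,u_R)$ is uniform in $V^R$ for a uniform node, so
  Fact~\ref{fact:binomial} gives
  $|W_t|/N\le1/\sqrt{R\delta(1-\delta)}\le2/k$.
\end{proof}

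For soundness, call a set $F\subseteq V^j$ \emph{symmetric} if it is
closed under permuting coordinates, and let
\[
  \psi(p)=p+\frac{p(1-p)}5 .
\]
On $[0,1]$ the slope of $\psi$ is at least $4/5$.  We defer the proof of
the next lemma to Section~\ref{sec:expansion}.

\begin{lemma}\label{lem:expansion}
  If $G$ is a \textbf{No} instance and $F\subseteq V^R$ is symmetric, then
  a random box meets $F$ with probability at least $\psi(\mu(F))-1/500$.
\end{lemma}

\begin{lemma}\label{lem:soundness}
  If $G$ is a \textbf{No} instance, then every set $A$ of between $N/3$
  and $2N/3$ nodes has at least $N/25$ neighbors outside $A$.
  Consequently, $\tw(H)\ge N/30$.
\end{lemma}

\begin{proof}
  Let $a=|A|/N$, and let $F$ consist of all permutations of all tuples in
  the boxes of $A$.  For a uniform node, the tuple $(u_1,\dots,u_R)$ is
  uniform, and it lies in $F$ whenever the node lies in $A$.  So
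  $\mu(F)\ge a$.  By Lemma~\ref{lem:expansion}, the fraction of nodes
  whose box meets $F$ is at least
  \[
    \psi(a)-\frac1{500}\ \ge\ a+\frac2{45}-\frac1{500}\ \ge\ a+\frac1{25}.
  \]
  Each of these nodes is in $A$ or adjacent to $A$, which proves the first
  statement.

  Now take $A,B,C$ from Fact~\ref{fact:sep}.  Either $|C|\ge N/3$, or
  $|A|\ge N/3$ and $C$ contains all neighbors of $A$ outside $A$.  In both
  cases $|C|\ge N/25$.  Since $N\ge150$, we get
  $\tw(H)\ge N/25-1\ge N/30$.
\end{proof}

Lemmas~\ref{lem:completeness} and~\ref{lem:soundness} together give
Theorem~\ref{thm:gap}, and with it Theorem~\ref{thm:main}.

\section{Expansion of Symmetric Sets}\label{sec:expansion}

In this section we prove Lemma~\ref{lem:expansion}.  Throughout, $G$ is a
\textbf{No} instance and $\beta=9\delta/k^4$, so that
$R\beta\le18/k^2\le1/500$.  The first claim is the only place where we use
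the \textbf{No} hypothesis.

\begin{claim}\label{claim:larger}
  If $T\subseteq V$ and $\mu(T)\le k^7\delta$, then a random edge has both
  ends in $T$ with probability at most $\beta$.
\end{claim}

\begin{proof}
  Since $\lfloor\delta n/2\rfloor\ge\delta n/3$, we can split $T$ into
  $3k^7$ parts, possibly empty, each of size at most $\delta n/2$.  Any
  two parts, equal or not, fit inside a set $U$ of size exactly
  $\delta n$.  A random edge has both ends in $U$ with probability
  $\delta(1-\Phi(U))\le\delta\eta$.  Summing over the ordered pairs of
  parts gives $9k^{14}\delta\eta=\beta$.
\end{proof}

Next we compare the variance of a function on $V$ with its typical change
across a pair.

\begin{claim}\label{claim:step}
  Let $j\in[R]$, and let $g:V\to[-1,1]$ satisfy $\E g=0$ and
  $\E g^2\le1/j$.  Then
  \[
    \E g^2\ \le\ 2\E_{(u,v)\sim P_j}|g(u)-g(v)|+\beta .
  \]
\end{claim}

\begin{proof}
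  Let $D_{\rm edge}$ and $D_{\rm ind}$ be the expectations of
  $|g(u)-g(v)|$ over a random edge and over an independent pair.  Since
  $\E g=0$, we have $\E|g|\le D_{\rm ind}$.  If $j\le\epsilon R$, we are
  done because $\E g^2\le\E|g|$.

  Suppose $j>\epsilon R$, and let $T=\{v:|g(v)|>\epsilon\}$.  By Markov's
  inequality,
  $\mu(T)\le1/(\epsilon^2j)\le1/(\epsilon^3R)\le k^7\delta$.  For all
  $u,v\in V$ we have
  \[
    g(u)^2\ \le\ |g(u)-g(v)|+\epsilon|g(u)|+\one[u,v\in T].
  \]
  Indeed, this is clear if $u\notin T$ or if $u,v\in T$.  If $v\notin T$,
  it follows from $g(u)^2\le|g(u)|\cdot(|g(u)-g(v)|+\epsilon)$.  Averaging
  over a random edge and applying Claim~\ref{claim:larger}, we get
  \[
    \E g^2\ \le\ D_{\rm edge}+\epsilon D_{\rm ind}+\beta
    \ \le\ 2\bigl((1-\epsilon)D_{\rm edge}+\epsilon D_{\rm ind}\bigr)+\beta .
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
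  For $F\subseteq V^j$, let $h_j(F)$ be the probability that
  $\{u_1,v_1\}\times\cdots\times\{u_j,v_j\}$ meets $F$, where
  $(u_i,v_i)\sim P_i$ independently.  We show by induction on $j\le R$
  that
  \begin{equation}\label{eq:induction}
    h_j(F)\ \ge\ \psi(\mu(F))-j\beta
    \qquad\text{for every symmetric $F\subseteq V^j$.}
  \end{equation}
  The case $j=R$ gives the lemma.  For $j=0$ the space $V^0$ is a single
  point, so both sides are $0$ or both are $1$.

  Let $j\ge1$.  For $v\in V$, the section
  $F_v=\{x\in V^{j-1}:(x,v)\in F\}$ is again symmetric.  Put $p=\mu(F)$,
  $p_v=\mu(F_v)$, and $g(v)=p_v-p$.  Then $|g|\le1$ and $\E g=0$.  Write
  $\sigma^2=\E g^2$.

  We first check that $\sigma^2\le1/j$.  For uniform $x\in V^j$, symmetry
  gives $\E[\one_F(x)g(x_i)]=\E_v[p_v\,g(v)]=\sigma^2$ for each $i\in[j]$.
  The variables $g(x_i)$ are independent with mean zero, so by
  Cauchy--Schwarz,
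  \[
    j\sigma^2=\E\Bigl[\one_F(x)\sum_{i=1}^jg(x_i)\Bigr]\le\sqrt{j\sigma^2},
  \]
  and hence $j\sigma^2\le1$.

  Now condition on the last pair $(u,v)\sim P_j$.  The product of all $j$
  pairs meets $F$ exactly when the product of the first $j-1$ pairs meets
  $F_u$ or $F_v$.  By the induction hypothesis,
  \[
    h_j(F)\ \ge\ \E\max\{h_{j-1}(F_u),h_{j-1}(F_v)\}
    \ \ge\ \E\max\{\psi(p_u),\psi(p_v)\}-(j-1)\beta .
  \]
  Both $u$ and $v$ are uniform and $\psi$ is quadratic, so
  $\E\psi(p_u)=\E\psi(p_v)=\psi(p)-\sigma^2/5$.  Using
  $\max\{y,z\}=(y+z)/2+|y-z|/2$, then the bound $\psi'\ge4/5$, and then
  Claim~\ref{claim:step}, we obtain
  \[
    \E\max\{\psi(p_u),\psi(p_v)\}
    \ \ge\ \psi(p)-\frac{\sigma^2}5+\frac25\E|g(u)-g(v)|
    \ \ge\ \psi(p)-\frac\beta5 .
  \]
  This proves \eqref{eq:induction}.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have derived the SSE-hardness of treewidth and pathwidth from the
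definition of the SSE problem by elementary means.  The gap we obtain is
really one for vertex separators.  In the \textbf{Yes} case, deleting
$12N/k$ nodes leaves components of at most $2N/k$ nodes.  In the
\textbf{No} case, every balanced separator has $\Omega(N)$ nodes.  Two
questions remain.

\begin{enumerate}
\item The paper \cite{APW11} also treats pebbling and layout problems, which
  we have not pursued.  For those that count edges of an undirected graph,
  such as Minimum Cut Linear Arrangement, a further idea is needed, since
  Cheeger's inequality makes a gap of $\epsilon$ versus an absolute constant
  easy to detect for edge expansion.  Is there an equally elementary proof
  of their SSE-hardness?

\item We did not optimize the constant $1/30$ in Theorem~\ref{thm:gap}.  Can
  the same method, perhaps with larger sets in place of pairs, bring it
  arbitrarily close to $1$?
\end{enumerate}

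\begin{thebibliography}{ACMPS14}

\bibitem[ACMPS14]{ACMPS14}
P.~Austrin, K.-M. Chung, M.~Mahmoody, R.~Pass, and K.~Seth.
On the impossibility of cryptography with tamperable randomness.
In \emph{CRYPTO}, 2014.

\bibitem[APW11]{APW11}
P.~Austrin, T.~Pitassi, and Y.~Wu.
Inapproximability of treewidth, one-shot pebbling, and related layout problems.
arXiv:1109.4910, 2011.

\bibitem[BK09]{BK09}
N.~Bansal and S.~Khot.
Optimal long code test with one free bit.
In \emph{FOCS}, 2009.

\bibitem[Bob97]{Bob97}
S.~G. Bobkov.
An isoperimetric inequality on the discrete cube, and an elementary proof of
the isoperimetric inequality in Gauss space.
\emph{Annals of Probability}, 25(1):206--214, 1997.

\bibitem[Bon26a]{Bon26a}
\'E.~Bonnet.
Treewidth inapproximability and tight ETH lower bound.
\emph{Journal of the ACM}, 73(5):35:1--35:10, 2026.

\bibitem[Bon26b]{Bon26b}
\'E.~Bonnet.
Constant-factor hardness of treewidth and related parameters.
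arXiv:2612.04558, 2026.

\bibitem[Bor85]{Bor85}
C.~Borell.
Geometric bounds on the Ornstein--Uhlenbeck velocity process.
\emph{Z. Wahrsch. Verw. Gebiete}, 70:1--13, 1985.

\bibitem[CFK+15]{CFK15}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem[FHL08]{FHL08}
U.~Feige, M.~Hajiaghayi, and J.~R. Lee.
Improved approximation algorithms for minimum weight vertex separators.
\emph{SIAM Journal on Computing}, 38(2):629--657, 2008.

\bibitem[HW18]{HW18}
D.~J. Harvey and D.~R. Wood.
The treewidth of line graphs.
\emph{Journal of Combinatorial Theory, Series B}, 132:157--179, 2018.

\bibitem[LRV13]{LRV13}
A.~Louis, P.~Raghavendra, and S.~Vempala.
The complexity of approximating vertex expansion.
In \emph{FOCS}, 2013. arXiv:1304.3139.

\bibitem[Man17]{Man17}
P.~Manurangsi.
Inapproximability of maximum biclique problems, minimum $k$-cut and densest
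at-least-$k$-subgraph from the Small Set Expansion Hypothesis.
arXiv:1705.03581, 2017.

\bibitem[MDM18]{MDM18}
S.~Mahloujifar, D.~I. Diochnos, and M.~Mahmoody.
Learning under $p$-tampering attacks.
In \emph{ALT}, 2018. arXiv:1711.03707.

\bibitem[MOO10]{MOO10}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
Noise stability of functions with low influences: invariance and optimality.
\emph{Annals of Mathematics}, 171(1):295--341, 2010.

\bibitem[Ope26]{Ope26}
OpenAI.
Constant-factor hardness of uniform sparsest cut.
Preprint, github.com/openai/math, September 2026.

\bibitem[RS86]{RS86}
N.~Robertson and P.~D. Seymour.
Graph minors. II. Algorithmic aspects of tree-width.
\emph{Journal of Algorithms}, 7(3):309--322, 1986.

\bibitem[RS10]{RS10}
P.~Raghavendra and D.~Steurer.
Graph expansion and the Unique Games Conjecture.
In \emph{STOC}, pages 755--764, 2010.

\bibitem[RST12]{RST12}
P.~Raghavendra, D.~Steurer, and M.~Tulsiani.
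Reductions between expansion problems.
In \emph{CCC}, pages 64--73, 2012. arXiv:1011.2586.

\bibitem[Tal93]{Tal93}
M.~Talagrand.
Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and
Margulis' graph connectivity theorem.
\emph{Geometric and Functional Analysis}, 3(3):295--314, 1993.

\bibitem[WAPL14]{WAPL14}
Y.~Wu, P.~Austrin, T.~Pitassi, and D.~Liu.
Inapproximability of treewidth and related problems.
\emph{Journal of Artificial Intelligence Research}, 49:569--600, 2014.

\end{thebibliography}

\end{document}
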